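\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\def\sH{{\mathfrak H}} \def\sK{{\mathfrak K}} \def\sM{{\mathfrak M}}
\def\sN{{\mathfrak N}} \def\sP{{\mathfrak P}} \def\sJ{{\mathfrak J}}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}} \def\bB{{\mathbf B}}
\def\cM{{\mathcal M}} \def\cQ{{\mathcal Q}} \def\cR{{\mathcal R}}
\def\cS{{\mathcal S}} \def\cW{{\mathcal W}}
\def\wt{\widetilde} \def\wh{\widehat} \def\f{\varphi}
\def\RE{{\rm Re\,}} \def\IM{{\rm Im\,}}
\def\cspan{{\rm\overline{span}\,}}
\def\uphar{{\upharpoonright\,}}
\def\cmr{\dC\setminus\dR}
\def\St{\wt\cS(\sM)} \def\ISt{\wt\cS^{(-1)}(\sM)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
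\numberwithin{equation}{section}

\begin{document}

\title[Representations of Stieltjes families]
{A direct proof of the representation theorem for Stieltjes and
inverse Stieltjes families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arlinski\u{\i} and Hassi represented Stieltjes and inverse Stieltjes
families of linear relations by compressed resolvents in five ways. We
give a short, self-contained proof of all five representations,
including minimality, uniqueness and the converse statements. The only
analytic step is an application of Cauchy's theorem on two half-disks.
No integral representation, dilation theorem or realization theorem is
used.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns families of linear relations in a Hilbert space
$\sM$ which are holomorphic on the slit plane
$\Pi:=\dC\setminus[0,\infty)$ and keep a fixed sign on the negative
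semi-axis. They generalize the scalar Stieltjes and inverse Stieltjes
functions of \cite{KacK}. We take the definition in the form given in
\cite[Definition~1.1]{AH21}; see also Remark~\ref{samedef}.

\begin{definition}\label{def}
The \emph{Stieltjes class} $\St$, respectively the \emph{inverse
Stieltjes class} $\ISt$, consists of the families $\cM(\lambda)$,
$\lambda\in\Pi$, of linear relations in $\sM$ such that:
\begin{enumerate}
\def\labelenumi{\rm (\roman{enumi})}
\item $\cM(\lambda)^*=\cM(\bar\lambda)$ for all $\lambda\in\Pi$;
\item $\cM(\lambda)$ is maximal dissipative in $\dC_+$ and maximal
accumulative in $\dC_-$;
\item $\cM(x)\ge0$, respectively $\cM(x)\le0$, for $x<0$;
\item near each point of $\Pi$ the function $(\cM(\lambda)+a)^{-1}$ is
$\bB(\sM)$-valued and holomorphic for some $a\in\dC$.
\end{enumerate}
\end{definition}

Arlinski\u{\i} and Hassi \cite[Theorems 3.5--3.7 and 3.9]{AH} described
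both classes by means of linear relations in a larger space
$\sH=\sM\oplus\sK$. Their basic formula is
\begin{equation}\label{basic}
 P_\sM(A-\lambda)^{-1}\uphar\sM=-(\cR(\lambda)+\lambda)^{-1},
 \qquad\lambda\in\Pi,
\end{equation}
where $\cR\in\ISt$ and $A$ is a nonnegative selfadjoint relation. Their
other four formulas, listed in Theorem~\ref{main}, involve inverses,
the fundamental symmetry $J=(-I_\sM)\oplus I_\sK$, and two involutions
of $\sH^2$. For $\f,\f'\in\sM$ and $f,f'\in\sK$ these are
\[
\begin{aligned}
 \sP_\sM\{\f+f,\f'+f'\}&=\{\f'+f,\;\f+f'\},\\
 \sJ_\sM\{\f+f,\f'+f'\}&=\{-i\f'+f,\;i\f+f'\}.
\end{aligned}
\]
Exchanging the roles of $\sM$ and $\sK$ defines $\sJ_\sK$.

A relation $X$ in $\sH$ is \emph{$\sM$-minimal} if
\begin{equation}\label{minimal}
 \cspan\{\sM+(X-\lambda)^{-1}\sM:\lambda\in\Lambda\}=\sH .
\end{equation}
Here $\Lambda=\cmr$ for selfadjoint $X$, and $\Lambda$ is the open left
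half-plane for maximal accretive $X$. \emph{Unitary equivalence} always
means equivalence by a unitary operator of the form $I_\sM\oplus V$.

The proof in \cite{AH} passes to a combined Nevanlinna--Schur class. It
then quotes a realization theorem for passive selfadjoint systems, an
invariance theorem for Nevanlinna families, and a characterization of
that class from \cite{AH18}. One can also reach \eqref{basic} by
realizing $\cR$ as a general Nevanlinna family and then locating the
spectrum of $A$. That realization rests on the Nevanlinna integral
formula and Na\u{\i}mark's dilation theorem, see
\cite[Theorem~3.9]{DHMS} and \cite[Sections 1--2]{Arl}, or on
nonnegative kernels and functional models, see \cite{BHS09} and
\cite[Chapter~4]{BHS}. None of these results is needed below. The proof
has three parts.

\begin{itemize}
\item Cauchy's theorem shows that the Taylor coefficients of
$-(\cR(\lambda)+\lambda)^{-1}$ at $\lambda=-1$ define a semi-inner
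product on $\sM$-valued polynomials. Multiplication by the variable is
the resolvent $(A+I)^{-1}$, so $A$ is nonnegative and minimal by
construction (Lemma~\ref{core} and Theorem~\ref{exist}).

\item A single identity gives the converse statement and also the
invariance of $\ISt$ under $\cR\mapsto-\lambda\cR^{-1}$
(Proposition~\ref{direct}).

\item The other four formulas are \eqref{basic} with the components of
the graph rearranged (Theorem~\ref{main}).
\end{itemize}

The simplification lies in this arrangement, and the ingredients have
well-known sources. The statement of Lemma~\ref{core} is known; cf.\
\cite[Theorem~1.4]{Arl}, where it is derived from Na\u{\i}mark's
theorem. Building an operator from a Hankel form is classical
\cite{SzN}. The contour computation is the one behind the Stieltjes
inversion formula, and inner products given by contour integrals are
used for realizations in Kre\u{\i}n spaces \cite{DLS,ACS}. The family
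$\cW_X$ of Section~\ref{sec2} is the Weyl family of \cite{DHMS}; see
also \cite[Section~3.3]{AH}, where its behavior under $\sJ_\sM$ is
noted. The second half of Lemma~\ref{transf} is contained in
\cite[Section~2.1]{AH}. Finally, \cite[Theorem~3.1]{AH21} reduces the
Nevanlinna property of $\lambda\cQ(\lambda)$, $\cQ\in\St$, to a
numerical range inequality, which is there deduced from \cite{AH18}.

\medskip
{\bf Notations.} Inner products are linear in the first argument,
$\bB(\sM)$ is the algebra of bounded operators on $\sM$, and $P_\sM$ is
the orthogonal projection onto $\sM$. The open upper and lower
half-planes are $\dC_\pm$, and $\rho(X)$ is the resolvent set of $X$.
Inverses are taken in the sense of relations, and
$cX=\{\{h,ch'\}:\{h,h'\}\in X\}$. A relation $X$ is dissipative,
accumulative or accretive if $\IM(h',h)\ge0$, $\IM(h',h)\le0$ or
$\RE(h',h)\ge0$, respectively, for all $\{h,h'\}\in X$. It is
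$J$-selfadjoint if $X=JX^*J$. Only the basic facts about adjoints and
resolvents of relations are assumed \cite[Chapter~1]{BHS}.

\section{Resolvents, Weyl families, and their transforms}\label{sec2}

\subsection{Elementary properties of the two classes}
If $H=(X+a)^{-1}\in\bB(\sM)$, then
\begin{equation}\label{graph}
 X=\{\{Hh,\,h-aHh\}:h\in\sM\}.
\end{equation}
Hence $-b\in\rho(X)$ if and only if $I+(b-a)H$ is boundedly invertible,
and then
\begin{equation}\label{shift}
 (X+b)^{-1}=H\bigl(I+(b-a)H\bigr)^{-1}.
\end{equation}
Invertibility is an open condition, so we obtain the following rule.
\begin{itemize}
\item[(H)] Let $a(\lambda)$ and $b(\lambda)$ be scalar functions
holomorphic near $\lambda_0$, with $-b(\lambda_0)\in\rho(\cM(\lambda_0))$.
If $(\cM(\lambda)+a(\lambda))^{-1}$ is $\bB(\sM)$-valued and
holomorphic near $\lambda_0$, then so is $(\cM(\lambda)+b(\lambda))^{-1}$.
\end{itemize}
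In particular, the constant $a$ in Definition~\ref{def}\,(iv) may be
replaced by a holomorphic function.

Maximality in (ii) follows from (i) and the sign conditions. Indeed,
if $X$ is closed and dissipative and $X^*$ is accumulative, then $X+i$
is bounded below and $\ker(X^*-i)=\{0\}$, so $-i\in\rho(X)$. The
accumulative case is symmetric.

\begin{remark}\label{samedef}
In \cite[Definition~1.2]{AH} holomorphy at $x<0$ is expressed by asking
that $(\cM(\lambda)+\mu)^{-1}$, $\lambda,\mu\in\dC_\pm$, continue
analytically to $x$, the continuation defining the selfadjoint relation
$\cM(x)$. By (H) this follows from Definition~\ref{def}. Conversely,
under that condition \eqref{shift} shows that near $x$ the function
$(\cM(\lambda)+I)^{-1}$, respectively $(\cM(\lambda)-I)^{-1}$, is
continuous up to the real axis with selfadjoint boundary values. The
reflection principle then gives (iv).
\end{remark}

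\begin{lemma}\label{elem}
{\rm(1)} The map $\cQ\mapsto-\cQ^{-1}$ is a bijection of $\St$ onto
$\ISt$.

{\rm(2)} If $\cR\in\ISt$, then $F(\lambda):=-(\cR(\lambda)+\lambda)^{-1}$
is $\bB(\sM)$-valued and holomorphic on $\Pi$, and
$F(\bar\lambda)=F(\lambda)^*$.
\end{lemma}

\begin{proof}
(1) The involution $X\mapsto-X^{-1}=\{\{\psi,-\f\}:\{\f,\psi\}\in X\}$
commutes with taking adjoints and replaces $(\psi,\f)$ by
$-\overline{(\psi,\f)}$. This accounts for (i)--(iii). For $a=\pm i$,
\eqref{graph} gives $(-X^{-1}+a)^{-1}=-aI-(X+a)^{-1}$. Each value of
the family has $i$ or $-i$ in its resolvent set, so (iv) follows from (H).

(2) By (i)--(iii), $-\lambda\in\rho(\cR(\lambda))$ for all
$\lambda\in\Pi$. Apply (H) with $b(\lambda)=\lambda$, and use (i).
\end{proof}

\subsection{Weyl families}
Let $X$ be any linear relation in $\sM\oplus\sK$ and let
$\lambda\in\dC$. Consider all $\f,\psi\in\sM$ and $f\in\sK$ with
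\begin{equation}\label{triple}
 \{\f+f,\,-\psi+\lambda f\}\in X .
\end{equation}
Let $\cW_X(\lambda)$ be the set of pairs $\{\f,\psi\}$ and
$\sN_X(\lambda)$ the set of vectors $f$ that occur. The elements
\eqref{triple} are exactly those $\{h,h'\}\in X$ for which
$h'-\lambda h\in\sM$, and then $h'-\lambda h=-(\psi+\lambda\f)$. Hence
\begin{gather}
 P_\sM(X-\lambda)^{-1}\uphar\sM=-(\cW_X(\lambda)+\lambda)^{-1},
 \label{compr}\\
 \sM+(X-\lambda)^{-1}\sM=\sM\oplus\sN_X(\lambda).\label{defect}
\end{gather}
In particular, \eqref{basic} says that $\cR=\cW_A$.

\begin{lemma}\label{transf}
For every linear relation $X$ in $\sM\oplus\sK$ and every $\lambda\ne0$,
\begin{gather*}
 \cW_{\sP_\sM X}(\lambda)=-\cW_{\sJ_\sM X}(\lambda)
 =\cW_{X^{-1}}(1/\lambda)=\cW_X(\lambda)^{-1},\\
 \sN_{\sP_\sM X}(\lambda)=\sN_{\sJ_\sM X}(\lambda)
 =\sN_{X^{-1}}(1/\lambda)=\sN_X(\lambda).
\end{gather*}
Moreover, $X$ is selfadjoint if and only if $\sJ_\sM X$ is selfadjoint,
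and $X$ is nonnegative selfadjoint if and only if $\sP_\sM X$ is
maximal accretive and $J$-selfadjoint.
\end{lemma}

\begin{proof}
The maps $\sP_\sM$, $\sJ_\sM$ and inversion send the pair in
\eqref{triple} to
\[
 \{-\psi+f,\ \f+\lambda f\},\qquad
 \{i\psi+f,\ i\f+\lambda f\},\qquad
 \{-\psi+\lambda f,\ \f+\lambda^{-1}(\lambda f)\},
\]
respectively. All three maps are involutions, so the formulas follow.

The adjoint of $X$ is its annihilator for the form $(h',k)-(h,k')$ on
$\sH^2$. This form is the sum of an $\sM$-part and a $\sK$-part. The
map $\sJ_\sM$ preserves both parts, while $\sP_\sM$ changes the sign of
the $\sM$-part only. Thus $(\sJ_\sM X)^*=\sJ_\sM(X^*)$ and
$J(\sP_\sM X)^*J=\sP_\sM(X^*)$. Also, $\sP_\sM$ preserves $\RE(h',h)$
and inclusions, hence maximal accretivity. Finally, a selfadjoint
relation is maximal accretive exactly when it is nonnegative.
\end{proof}

\subsection{Minimality and uniqueness}
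The nonnegative selfadjoint relations $A$ correspond to the operators
$0\le S\le I$ by $S=(A+I)^{-1}$ and $A=\{\{Sh,h-Sh\}:h\in\sH\}$. The
resolvent of $A$ is holomorphic on the connected set $\Pi$, and
\begin{equation}\label{neumann}
 (A-\lambda)^{-1}=\sum_{n\ge0}(1+\lambda)^nS^{n+1},\qquad|1+\lambda|<1 .
\end{equation}

\begin{lemma}\label{unique}
Let $A$ be nonnegative selfadjoint and let $\Lambda\subset\Pi$ be open
and nonempty. Then the left-hand side of \eqref{minimal} for $X=A$
equals $\cspan\{S^n\sM:n\ge0\}$, whatever $\Lambda$ is. If $A$ is
$\sM$-minimal, then the restriction of $\cW_A$ to $\Lambda$ determines
$A$ up to unitary equivalence.
\end{lemma}

\begin{proof}
By the identity theorem and \eqref{neumann}, a vector is orthogonal to
$(A-\lambda)^{-1}\sM$ for all $\lambda\in\Lambda$ if and only if it is
orthogonal to $S^n\sM$ for all $n\ge1$. This is the first claim.

Similarly, by \eqref{compr} the restriction of $\cW_A$ determines the
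operators $P_\sM S^n\uphar\sM$, and so all products $(S^j\f,S^k\chi)$
with $\f,\chi\in\sM$. For two minimal relations with the same
restriction, the map $\sum S_1^n\f_n\mapsto\sum S_2^n\f_n$ therefore
extends to a unitary operator. It fixes $\sM$ pointwise and
intertwines $S_1$ and $S_2$.
\end{proof}

\section{Representations by compressed resolvents}

\subsection{Families generated by nonnegative relations}

\begin{proposition}\label{direct}
Let $A$ be a nonnegative selfadjoint relation in $\sM\oplus\sK$ and let
$\cR=\cW_A$. Then $\cR(\lambda)$ and $-\lambda\cR(\lambda)^{-1}$ are
inverse Stieltjes families.
\end{proposition}

\begin{proof}
The two relations consist of the pairs $\{\f,\psi\}$ and
$\{\psi,-\lambda\f\}$ arising from \eqref{triple} with $X=A$. Since
$A\ge0$, the number $c:=(-\psi+\lambda f,\f+f)$ is nonnegative, and
\[
 (\psi,\f)=\lambda\|f\|^2-c,\qquad
 (-\lambda\f,\psi)=\lambda c-|\lambda|^2\|f\|^2 .
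\]
This gives the signs in (ii) and (iii) of Definition~\ref{def} for both
families. By \eqref{compr}, $(\cR(\lambda)+\lambda)^{-1}$ is
holomorphic on $\Pi$ and takes adjoint values at conjugate points. So
$\cR$ satisfies (i) and (iv), and $\cR\in\ISt$. By Lemma~\ref{elem},
$\cQ:=-\cR^{-1}\in\St$. The family $\lambda\cQ(\lambda)$ inherits (i)
from $\cQ$, and it inherits (iv) because
$(\lambda\cQ(\lambda)+\lambda a)^{-1}=\lambda^{-1}(\cQ(\lambda)+a)^{-1}$.
\end{proof}

\subsection{Construction of the representing relation}
The next lemma is the analytic step of the proof.

\begin{lemma}\label{core}
Let $g$ be a holomorphic $\bB(\sM)$-valued function on
$\dC\setminus[0,1]$ with $g(\bar w)=g(w)^*$ and $\IM g(w)\le0$ for
$w\in\dC_+$. Assume that $g(w)=\sum_{n\ge0}G_nw^{-n-1}$ for $|w|>1$,
with $G_0=I$. Then there are a Hilbert space $\sH\supset\sM$ and an
operator $0\le S\le I$ in $\sH$ such that
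\[
 G_n=P_\sM S^n\uphar\sM\quad(n\ge0),\qquad
 \sH=\cspan\{S^n\sM:n\ge0\}.
\]
\end{lemma}

\begin{proof}
Fix $a<0$ and $b>1$. Let $\gamma$ be the positively oriented circle
with diameter $[a,b]$, and let $\gamma_\pm$ be its upper and lower
halves. For polynomials $p(w)=\sum w^jp_j$ and $q(w)=\sum w^kq_k$ with
coefficients in $\sM$ put
\[
 [p,q]:=\sum_{j,k}(G_{j+k}p_j,q_k)
 =\frac1{2\pi i}\int_\gamma\bigl(g(w)p(w),q(\bar w)\bigr)\,dw .
\]
This form is Hermitian, since $G_n=G_n^*$, and $[wp,q]=[p,wq]$.

Let $v$ be a real scalar polynomial with $v\ge0$ on $[a,b]$. For
$\varepsilon>0$ the function
$v(w)(g(w\pm i\varepsilon)p(w),p(\bar w))$ is holomorphic near the
closed half-disk bounded by $\gamma_\pm$ and $[a,b]$. Applying Cauchy's
theorem on both half-disks and using
$g(t-i\varepsilon)=g(t+i\varepsilon)^*$, we get
\begin{multline*}
 \frac1{2\pi i}\sum_\pm\int_{\gamma_\pm}
 v(w)\bigl(g(w\pm i\varepsilon)p(w),p(\bar w)\bigr)\,dw\\
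 =-\frac1\pi\int_a^b v(t)\,\IM\bigl(g(t+i\varepsilon)p(t),p(t)\bigr)\,dt
 \ \ge\ 0 .
\end{multline*}
The circle $\gamma$ is a compact subset of the domain of $g$. So the
left-hand side tends to $[vp,p]$ as $\varepsilon\downarrow0$, and
$[vp,p]\ge0$. Taking $v=w-a$ and $v=b-w$, and then letting $a\uparrow0$
and $b\downarrow1$, we obtain
\[
 0\le[wp,p]\le[p,p].
\]

Let $\sH$ be the completion of the polynomials, modulo null vectors,
with respect to $[\cdot,\cdot]$. Since $G_0=I$, the constants form an
isometric copy of $\sM$. The Cauchy--Schwarz inequality for the
nonnegative form $[wp,q]$ gives $|[wp,q]|^2\le[p,p]\,[q,q]$. Hence
multiplication by $w$ induces a bounded operator $S$ in $\sH$, and
$0\le S\le I$. The vectors $S^n\f=w^n\f$, $\f\in\sM$, span a dense
subspace, and $[S^n\f,\chi]=(G_n\f,\chi)$ for $\chi\in\sM$.
\end{proof}

\begin{theorem}\label{exist}
Every $\cR\in\ISt$ equals $\cW_A$ for some $\sM$-minimal nonnegative
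selfadjoint relation $A$.
\end{theorem}

\begin{proof}
Take $F$ from Lemma~\ref{elem}. Write
$F(\lambda)=\sum_{n\ge0}(1+\lambda)^nG_{n+1}$ for $|1+\lambda|<1$, and
put $G_0=I$. For $w\notin[0,1]$ set
\[
 z=1/w,\qquad \lambda=z-1\in\Pi,\qquad g(w)=zI+z^2F(\lambda).
\]
Then $g$ is holomorphic, $g(\bar w)=g(w)^*$, and
$g(w)=\sum G_nw^{-n-1}$ for $|w|>1$.

To find the sign of $\IM g$, let $h\in\sM$ and put $\f=F(\lambda)h$ and
$\psi=-h-\lambda\f$, so that $\{\f,\psi\}\in\cR(\lambda)$. With
$u=\f-\psi$ we have $h=u-z\f$ and $g(w)h=zu$. Therefore
\[
 (g(w)h,h)=z\|u\|^2-|z|^2\|\f\|^2+|z|^2(\psi,\f).
\]
If $w\in\dC_+$, then $z,\lambda\in\dC_-$ and $\cR(\lambda)$ is
accumulative. Thus $\IM g(w)\le0$.

Take $S$ from Lemma~\ref{core} and put $A=S^{-1}-I$. This relation is
nonnegative selfadjoint, and it is $\sM$-minimal by Lemma~\ref{unique}.
By \eqref{neumann}, $P_\sM(A-\lambda)^{-1}\uphar\sM=F(\lambda)$ near
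$\lambda=-1$, hence on all of $\Pi$. By \eqref{compr}, $\cW_A=\cR$.
\end{proof}

\subsection{The five representations}
The following theorem collects Theorems 3.5, 3.6, 3.7 and 3.9 of
\cite{AH}.

\begin{theorem}\label{main}
Consider the following formulas, in which $\cR\in\ISt$, $\cQ\in\St$,
and the representing relations act in spaces $\sM\oplus\sK$.
\begin{enumerate}
\def\labelenumi{\rm (\alph{enumi})}
\item With $A$ nonnegative selfadjoint:
\[
 P_\sM(A-\lambda)^{-1}\uphar\sM=-(\cR(\lambda)+\lambda)^{-1},
 \qquad\lambda\in\Pi.
\]
\item With $\wh B$ maximal accretive and $J$-selfadjoint:
\[
 P_\sM(\wh B-\lambda)^{-1}\uphar\sM=(\cQ(\lambda)-\lambda)^{-1},
 \qquad\RE\lambda<0.
\]
\item With $\wh A$ selfadjoint and $\sJ_\sM\wh A$ nonnegative:
\[
 P_\sM(\wh A-\lambda)^{-1}\uphar\sM=-(\cQ(\lambda)+\lambda)^{-1},
 \qquad\lambda\in\cmr.
\]
\item With $A_1$ nonnegative selfadjoint:
\[
 \cQ(\lambda)=-\lambda^{-1}
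 \bigl(P_\sM(A_1-\lambda)^{-1}\uphar\sM\bigr)^{-1}-I,
 \qquad\lambda\in\Pi.
\]
\item With $B_1$ nonnegative selfadjoint:
\[
 \cR(\lambda)=I-\bigl(P_\sM(I-\lambda B_1)^{-1}\uphar\sM\bigr)^{-1},
 \qquad\lambda\in\Pi.
\]
\end{enumerate}
In each case, every relation of the stated type satisfies the formula
with a family of the stated class. Conversely, every family of that
class satisfies the formula with an $\sM$-minimal relation of that
type, which is unique up to unitary equivalence.

Moreover, let $\cR=-\cQ^{-1}$. If $A$ satisfies {\rm(a)}, then
$\wh B=\sP_\sM A$ satisfies {\rm(b)} and
$\wh A=\sJ_\sM A=\sJ_\sM\sP_\sM\wh B$ satisfies {\rm(c)}. The relation
$-\sJ_\sK\wh A$ equals $A^{-1}$ and satisfies {\rm(a)} with the inverse
Stieltjes family $-\cQ(1/\lambda)$ in place of $\cR(\lambda)$. If $A_1$
satisfies {\rm(d)}, then $B_1=A_1^{-1}$ satisfies {\rm(e)}.
\end{theorem}

\begin{proof}
By \eqref{compr}, each formula is equivalent to the equation in the
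second column below. For (e) we also use
$(I-\lambda B_1)^{-1}=-\lambda^{-1}(B_1-\lambda^{-1})^{-1}$. By
Lemma~\ref{transf}, this equation says that the relation $Y$ in the
third column has the Weyl family in the fourth column, on the stated
set of $\lambda$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|c|c}
 &\text{equation}&Y&\cW_Y(\lambda)\\ \hline
 \text{(a)}&\cW_A(\lambda)=\cR(\lambda)&A&\cR(\lambda)\\
 \text{(b)}&\cW_{\wh B}(\lambda)=-\cQ(\lambda)&\sP_\sM\wh B
   &-\cQ(\lambda)^{-1}\\
 \text{(c)}&\cW_{\wh A}(\lambda)=\cQ(\lambda)&\sJ_\sM\wh A
   &-\cQ(\lambda)^{-1}\\
 \text{(d)}&\cW_{A_1}(\lambda)=\lambda\cQ(\lambda)&A_1
   &\lambda\cQ(\lambda)\\
 \text{(e)}&\cW_{B_1}(1/\lambda)=-\lambda^{-1}\cR(\lambda)&B_1^{-1}
   &-\lambda\cR(\lambda)^{-1}
\end{array}
\]

In each row $Y$ runs through all nonnegative selfadjoint relations, by
Lemma~\ref{transf}. The passage to $Y$ respects unitary equivalence. It
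also respects minimality, by \eqref{defect} and Lemmas~\ref{transf}
and~\ref{unique}.

In each row the last entry runs through all of $\ISt$. For (b) and (c)
this is Lemma~\ref{elem}. By Theorem~\ref{exist} and
Proposition~\ref{direct}, the involution $\cR\mapsto-\lambda\cR^{-1}$
maps $\ISt$ into itself, hence onto itself. This covers (e), and
composing with $\cQ\mapsto-\cQ^{-1}$ covers (d).

Thus in all five cases the direct statement is
Proposition~\ref{direct}, existence is Theorem~\ref{exist}, and
uniqueness is Lemma~\ref{unique}.

If $\cR=-\cQ^{-1}$, the last column is the same in rows (a)--(c), and
the same in rows (d) and (e). This gives the assertions on $\wh B$,
$\wh A$ and $B_1$. Finally, $\sJ_\sK\sJ_\sM\{h,h'\}=\{-ih',ih\}$, so
$-\sJ_\sK\wh A=A^{-1}$. By Lemma~\ref{transf},
$\cW_{A^{-1}}(\lambda)=\cR(1/\lambda)^{-1}=-\cQ(1/\lambda)$, and this
family lies in $\ISt$ by Proposition~\ref{direct}.
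\end{proof}

\section{The combined Nevanlinna--Schur class}

The correspondence \cite[Lemma~3.2]{AH} and the existence of passive
selfadjoint realizations, which are the starting point of the original
proof, now follow as consequences. Let
$\Delta=\dC\setminus((-\infty,-1]\cup[1,\infty))$. The class
$\cR\cS(\sM)$ of \cite{AH18} consists of the holomorphic functions
$\Omega:\Delta\to\bB(\sM)$ with $\Omega(\bar\zeta)=\Omega(\zeta)^*$,
$\IM\Omega\ge0$ on $\dC_+$, and $-I\le\Omega\le I$ on $(-1,1)$.

\begin{corollary}
The formula
\begin{equation}\label{RS}
 \cR(\lambda)=\{\{(I+\Omega(\zeta))h,\,(\Omega(\zeta)-I)h\}:h\in\sM\},
 \qquad\zeta=\frac{1+\lambda}{1-\lambda},
\end{equation}
defines a bijection of $\cR\cS(\sM)$ onto $\ISt$, and hence, through
$\cQ=-\cR^{-1}$, onto $\St$. Every $\Omega\in\cR\cS(\sM)$ has the form
$D+\zeta C(I-\zeta E)^{-1}C^*$ for a selfadjoint contraction
$T=\left[\begin{smallmatrix}D&C\\C^*&E\end{smallmatrix}\right]$ in a
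space $\sM\oplus\sK$.
\end{corollary}

\begin{proof}
The map $\lambda\mapsto\zeta$ sends $\Pi$ onto $\Delta$, $\dC_+$ onto
$\dC_+$, and $(-\infty,0)$ onto $(-1,1)$. For any
$\Omega:\Delta\to\bB(\sM)$, formula \eqref{RS} gives
$(I-\cR)^{-1}=\frac12(I+\Omega)$ and
\[
 \bigl((\Omega-I)h,(I+\Omega)h\bigr)
 =\|\Omega h\|^2-\|h\|^2+2i\,\IM(\Omega h,h).
\]
So $\cR$ determines $\Omega$ and, in view of (H), $\cR\in\ISt$ if and
only if $\Omega\in\cR\cS(\sM)$.

Now let $\cR\in\ISt$. Write $\cR=\cW_A$ and put $T=2(A+I)^{-1}-I$, so
that $A=\{\{(I+T)k,(I-T)k\}:k\in\sH\}$. For $k=h+e$ with $h\in\sM$ and
$e\in\sK$, this pair has the form \eqref{triple} exactly when
$e=\zeta(C^*h+Ee)$. In that case
$P_\sM Tk=(D+\zeta C(I-\zeta E)^{-1}C^*)h$. Hence \eqref{RS} holds with
$\Omega(\zeta)=D+\zeta C(I-\zeta E)^{-1}C^*$, which proves both
assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} D.~Alpay, F.~Colombo and I.~Sabadini,
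\emph{Realizations of holomorphic and slice hyperholomorphic functions:
the Krein space case}, arXiv:1804.05255.

\bibitem{Arl} Yu.M.~Arlinski\u{\i},
\emph{Transformations of Nevanlinna operator-functions and their fixed
points}, arXiv:1706.00982.

\bibitem{AH18} Yu.M.~Arlinski\u{\i} and S.~Hassi,
\emph{Holomorphic operator valued functions generated by passive
selfadjoint systems}, arXiv:1801.10499.

\bibitem{AH} Yu.M.~Arlinski\u{\i} and S.~Hassi,
\emph{Stieltjes and inverse Stieltjes holomorphic families of linear
relations and their representations}, arXiv:1807.01691.

\bibitem{AH21} Yu.M.~Arlinski\u{\i} and S.~Hassi,
\emph{Representations of closed quadratic forms associated with
Stieltjes and inverse Stieltjes holomorphic families of linear
relations}, arXiv:2101.10395.

\bibitem{BHS09} J.~Behrndt, S.~Hassi and H.~de Snoo,
\emph{Boundary relations, unitary colligations, and functional models},
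Complex Anal. Oper. Theory 3 (2009), 57--98.

\bibitem{BHS} J.~Behrndt, S.~Hassi and H.~de Snoo,
\emph{Boundary Value Problems, Weyl Functions, and Differential
Operators}, Monographs in Mathematics 108, Birkh\"auser, 2020.

\bibitem{DHMS} V.~Derkach, S.~Hassi, M.~Malamud and H.~de Snoo,
\emph{Boundary relations and their Weyl families},
Trans. Amer. Math. Soc. 358 (2006), 5351--5400.

\bibitem{DLS} A.~Dijksma, H.~Langer and H.~de Snoo,
\emph{Representations of holomorphic operator functions by means of
resolvents of unitary or selfadjoint operators in Kre\u{\i}n spaces},
Oper. Theory Adv. Appl. 24 (1987), 123--143.

\bibitem{KacK} I.S.~Kac and M.G.~Kre\u{\i}n,
\emph{$R$-functions---analytic functions mapping the upper halfplane
into itself}, Amer. Math. Soc. Transl. (2) 103 (1974), 1--18.

\bibitem{SzN} B.~Sz.-Nagy,
\emph{A moment problem for self-adjoint operators},
Acta Math. Acad. Sci. Hungar. 3 (1952), 285--293.

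\end{thebibliography}

\end{document}
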